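# A short proof of the Ferroni–McGinnis formula for slices of prisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferroni and McGinnis expressed each Ehrhart coefficient of a slice of a rectangular prism through weighted permutations and Eulerian numbers, and deduced that these polytopes are Ehrhart positive. We prove their theorem in full in under a page. The proof rests on one polynomial identity, which has degree at most one in each variable and is checked by setting the variables to 0 or 1. We also give an independent bijective proof that uses neither generating functions nor cancellation.

## 1. Introduction

Fix positive integers $\mathbf c=(c_1,\dots,c_n)$. For $B\subseteq[n]=\{1,\dots,n\}$ write $c(B)=\sum_{i\in B}c_i$, and fix an integer $k$ with $0<k<c([n])$. Put

$$
\mathscr R_{k,\mathbf c}=\Big\{x\in\mathbb R^n:\ 0\le x_i\le c_i,\ \sum_i x_i=k\Big\},
\qquad
L(t)=\#\big(t\mathscr R_{k,\mathbf c}\cap\mathbb Z^n\big).
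$$

For a permutation $\sigma\in\mathfrak S_n$, let $\operatorname{cyc}(\sigma)$ be its number of cycles, and write $C\in\sigma$ when $C$ is one of them. A *compatible weight* on $\sigma$ assigns to each cycle $C$ an integer $w(C)$ with $0\le w(C)<c(C)$. Let $W(\ell,n,r,\mathbf c)$ be the number of pairs $(\sigma,w)$ in which $\sigma\in\mathfrak S_n$ has $r$ cycles and $w$ is a compatible weight with total $\sum_C w(C)=\ell$.

The Eulerian number $A(m,d)$ counts the permutations of $[m]$ with $d$ descents. In particular $A(0,0)=1$.

**Theorem** (Ferroni–McGinnis [3, Theorems 1.1 and 1.2]). *For every integer $t\ge1$,*

$$
(n-1)!\,L(t)=\sum_{m=0}^{n-1}t^m\sum_{\ell=0}^{k-1}W(\ell,n,m+1,\mathbf c)\,A(m,k-\ell-1).
\tag{1}
$$

*All $n$ coefficients of this polynomial in $t$ are strictly positive.*

### Previous work

Ferroni [2] proved (1) for the hypersimplex, $\mathbf c=(1,\dots,1)$, using generating functions. Hanely, Martin, McGinnis, Miyata, Nasr, Vindas-Meléndez and Yin [5] replaced his enumeration of the numbers $W$ by an inclusion–exclusion argument.

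The proof of the general case in [3] has four stages:

1. Write $L(t)$ as an alternating double sum of binomial coefficients [3, Theorem 2.5].
2. Expand the binomial coefficients in powers of $t$, which produces signed convolutions of Stirling numbers [3, Lemma 4.1 and Remark 3.10].
3. Prove a matching alternating formula for $W$ by inclusion–exclusion over auxiliary families of weighted permutations [3, Theorem 3.11]. The authors call this "arguably the most technical part of the paper".
4. Compare the two expressions using the generating function of the Eulerian numbers.

McGinnis [9, Section 2] merged the last two stages by putting an order on the cycles. His is the simplest earlier proof of (1) that I know. It still needs the first two stages, followed by inclusion–exclusion on a fourfold signed sum.

More recent work treats other families. Ferroni, Morales and Panova [4] proved Ehrhart positivity for lattice path matroids, which include hypersimplices, using order polynomials of fence posets. Kahane [7] and Huang [6] interpreted the coefficients of those order polynomials, and Kahane deduced another interpretation of the Ehrhart coefficients of the hypersimplex. A preprint of Li and Shao [8] proves that the Ehrhart coefficients of all integral polypositroids are nonnegative. That class contains $\mathscr R_{k,\mathbf c}$, but the argument is much longer, uses divided differences and integral operators, and concerns signs rather than formula (1).

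### What is new

The theorem is that of Ferroni and McGinnis. The contribution here is the proofs.

Section 2 is a complete proof. It replaces stages 1–3 by a single lemma, which becomes an elementary count once its variables are set to 0 or 1. There is no alternating formula for $L$ or $W$, no Stirling number, and no inclusion–exclusion. The proof shares with [3] its starting point, the product generating function for lattice points, and its only quoted result, Euler's identity [11, Proposition 1.4.4]:

$$
\sum_{v\ge1}v^m q^v=\frac{\sum_{d\ge0}A(m,d)\,q^{d+1}}{(1-q)^{m+1}}\qquad(m\ge0).
\tag{2}
$$

For $m=0$ this is the geometric series.

Section 3 is a second proof, independent of the first. It turns a lattice point, together with a cyclic order of its coordinates, directly into an object counted by the right side of (1). To my knowledge it is the first bijective proof of (1).

## 2. The short proof

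**Lemma.** *For every integer $u\ge1$ and indeterminates $z_1,\dots,z_n$,*

$$
(n-1)!\,[y^u]\prod_{i=1}^n\frac{1-z_iy}{1-y}
=\sum_{\sigma\in\mathfrak S_n}u^{\operatorname{cyc}(\sigma)-1}\prod_{C\in\sigma}\Big(1-\prod_{i\in C}z_i\Big).
$$

*Proof.* Both sides are polynomials of degree at most one in each $z_i$, so it suffices to compare them on $\{0,1\}^n$. Both are symmetric, so we may take $z_1=\dots=z_r=0$ and $z_{r+1}=\dots=z_n=1$. If $r=0$, both sides vanish. If $r\ge1$, the left side is

$$
(n-1)!\,[y^u]\frac1{(1-y)^{r}}=(n-1)!\binom{u+r-1}{r-1}=\prod_{i=2}^{r}(u+i-1)\prod_{i=r+1}^{n}(i-1).
$$

The right side is the sum of $u^{\operatorname{cyc}(\sigma)-1}$ over the permutations in which every cycle has least element at most $r$. Build such a permutation from the cycle $(1)$ by inserting $i=2,\dots,n$ in turn, as in the usual count of permutations by cycles [11, Section 1.3]. The element $i$ can go directly after any of the $i-1$ earlier elements. If $i\le r$, it can instead start a new cycle, which contributes a factor $u$. This gives the same product. ∎

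*Proof of the Theorem.* Let

$$
F(q,y)=\prod_{i=1}^n\frac{1-q^{c_i}y}{1-y}.
$$

Since $F(y^t,y)=\prod_i(1+y+\dots+y^{tc_i})$, we have

$$
L(t)=[y^{tk}]\,F(y^t,y)=\sum_{v=0}^{k}[q^{k-v}y^{tv}]\,F(q,y).
$$

The term $v=0$ vanishes, because $F(q,0)=1$ and $k>0$. To each other term apply the Lemma with $u=tv$ and $z_i=q^{c_i}$. This gives

$$
(n-1)!\,L(t)=\sum_{m=0}^{n-1}t^m\sum_{\operatorname{cyc}(\sigma)=m+1}[q^k]\ \Big(\sum_{v\ge1}v^mq^v\Big)\prod_{C\in\sigma}\big(1-q^{c(C)}\big).
$$

Substitute (2), and give one of its $m+1$ denominator factors $1-q$ to each of the $m+1$ cycles. The coefficient of $t^m$ becomes

$$
[q^k]\ \Big(\sum_{d\ge0}A(m,d)\,q^{d+1}\Big)\sum_{\operatorname{cyc}(\sigma)=m+1}\ \prod_{C\in\sigma}\big(1+q+\dots+q^{c(C)-1}\big).
$$

By the definition of $W$, the sum over $\sigma$ equals $\sum_\ell W(\ell,n,m+1,\mathbf c)\,q^\ell$. This proves (1).

For strict positivity, take any $\sigma$ with $m+1$ cycles. Its compatible weights attain every total $\ell$ from $0$ to $c([n])-m-1$, and $A(m,d)>0$ for $0\le d\le\max(m-1,0)$. As $\ell$ and $d$ run over these ranges, $\ell+d+1$ takes every value from $1$ to $c([n])-1$, and in particular the value $k$. ∎

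## 3. A bijective proof

This section is not needed for the proof above. It shows how the permutation and its weights arise from an individual lattice point.

Two ingredients have precedents. Reading descents from residues, as in Step 1, goes back to Stanley [10], and a discrete version appears in [9]. The blocks defined below are similar in spirit to the block and record decompositions of fences in [6, 7]. No result from these papers is used.

Fix an integer $t\ge1$ and real numbers $0=\varepsilon_1<\varepsilon_2<\dots<\varepsilon_n<1$. We work on the circle $\mathbb R/tk\mathbb Z$, oriented clockwise.

**Necklaces.** A *necklace* is a cyclic order on $n$ beads $1,\dots,n$, together with a real point $x\in t\mathscr R_{k,\mathbf c}$. Write $i^+$ for the bead after $i$, and regard $x_i$ as the length of the *link* from $i$ to $i^+$. Lay the necklace around the circle with bead $1$ at $0$. Call it *integral* if $x\in\mathbb Z^n$. There are $(n-1)!\,L(t)$ integral necklaces.

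If $x_i=0$, call the link *empty* and mark it with an arrow $i\to i^+$. If $x_i=tc_i$, call it *full* and mark it with an arrow $i^+\to i$. Other links carry no arrow.

**Blocks.** A *block* is a string of distinct consecutive beads, with least bead $j$, such that

- each link between successive beads of the string carries an arrow pointing along the string towards $j$, and
- the position of $j$ has fractional part $\varepsilon_j$.

Call $j$ the *leader* of the block. Call the link leaving its last bead its *exit link*. A necklace is *settled* if it can be cut into blocks.

**Placements.** A *placement* is a permutation $\sigma\in\mathfrak S_n$ together with a point $p_C$ on the circle for each cycle $C$, such that

- $p_C$ has fractional part $\varepsilon_{\min C}$, and $p_C=0$ if $1\in C$, and
- the clockwise gap $g_C$ from $p_C$ to the next chosen point is at most $t\,c(C)$.

The points are automatically distinct. If there is only one, its gap is $tk$.

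We show that the right side of (1) counts placements, and then give bijections

$$
\text{placements}\ \longleftrightarrow\ \text{settled necklaces}\ \longleftrightarrow\ \text{integral necklaces}.
$$

### Step 1. Counting placements

Fix $\sigma$ with $m+1$ cycles. First choose the residues modulo $t$ of the $m$ points other than $0$. There are $t^m$ choices, and the residues are distinct numbers in $(0,t)$. Next choose the order in which these points occur clockwise from $0$. For exactly $A(m,d)$ orders, the resulting sequence of residues $r_1,\dots,r_m$ has $d$ descents.

Write each gap as $g_C=t\,w(C)+\rho_C$, with $w(C)\in\mathbb Z_{\ge0}$ and $0<\rho_C\le t$. The numbers $\rho_C$ are already determined: they are the successive differences of $0,r_1,\dots,r_m,t$, with $t$ added at each descent. Hence they sum to $(d+1)t$.

It remains to choose the numbers $w(C)$. The gaps sum to $tk$ exactly when $\sum_Cw(C)=k-d-1$, and $g_C\le t\,c(C)$ holds exactly when $w(C)<c(C)$. Summing over $\sigma$ and $d$ gives the right side of (1).

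### Step 2. Settled necklaces correspond to placements

In a settled necklace, two beads lie in the same block exactly when their positions have the same fractional part. So the blocks are determined as sets. Close each block into a cycle $C$, using the cyclic order of the necklace, and let $p_C$ be the position of its leader. The links before the leader are empty, so the block starts at $p_C$. Therefore $g_C=\sum_{i\in C}x_i\le t\,c(C)$, and we have a placement.

Conversely, take a placement. Reading around a cycle $C$ from its least element, the links leaving its beads must have the form

$$
\text{full},\dots,\text{full},\ \text{exit link},\ \text{empty},\dots,\text{empty},
$$

where either run may be absent. Exactly one list of lengths has this form and sum $g_C$. It is found by filling the links to capacity, in order, until $g_C$ is used up.

If there are at least two cycles, then $g_C$ is not an integer. So exactly one of these links has non-integer length, and it must be the exit link. Cut each cycle there, and join the resulting strings in the order of the points $p_C$. If there is only one cycle, it is itself the cyclic order of the necklace, and cutting at the last nonempty link makes it a block. In both cases exactly one settled necklace gives the placement.

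### Step 3. Settled necklaces correspond to integral necklaces

Given a necklace, round the position of every bead down to an integer, keeping the cyclic order. Explicitly, if bead $i$ has fractional part $\delta_i$, replace $x_i$ by $x_i+\delta_i-\delta_{i^+}$. This is an integer at distance less than $1$ from $x_i$, so it lies in $[0,tc_i]$. The total length is unchanged, so the result is an integral necklace.

Now fix an integral necklace $N$. We show that exactly one settled necklace rounds to it. The necklaces that round to $N$ are obtained by advancing each bead $i$ by some $\delta_i\in[0,1)$, with $\delta_1=0$. The only constraint is that no empty link shrinks and no full link stretches, that is,

$$
\delta_i\le\delta_j\quad\text{whenever } i\to j\text{ in }N.
\tag{3}
$$

Let $\lambda(i)$ be the least bead reachable from $i$ along arrows of $N$, counting $i$ itself. We claim that $\delta_i=\varepsilon_{\lambda(i)}$ is the unique choice that gives a settled necklace.

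*Uniqueness.* Suppose the advanced necklace is settled. Then $\delta_h\le\varepsilon_h$ for every bead $h$, because its leader is at most $h$. Let $j$ be the leader of the block of $i$. Rounding does not change the links inside a block, so $j$ is reachable from $i$ in $N$, and thus $\lambda(i)\le j$. By (3),

$$
\varepsilon_j=\delta_i\le\delta_{\lambda(i)}\le\varepsilon_{\lambda(i)}\le\varepsilon_j .
$$

Hence $\delta_i=\varepsilon_{\lambda(i)}$.

*Existence.* Put $\delta_i=\varepsilon_{\lambda(i)}$. Then $\delta_1=0$, and (3) holds because $i\to j$ implies $\lambda(i)\le\lambda(j)$.

If $\lambda(i)=j$, then $j\le i$, and every bead $h$ on a directed path from $i$ to $j$ satisfies $j=\lambda(i)\le\lambda(h)\le j$. So a nonempty fibre $\lambda^{-1}(j)$ has least element $j$, and is the union of two possibly trivial directed paths that end at $j$, one from each side. No link points both ways, so apart from $j$ these paths can share only their starting bead. If they do, keep that bead in just one of them.

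The fibre is now a string of consecutive beads whose internal links point towards $j$. All its beads advance by $\varepsilon_j$, so it becomes a block. The advanced necklace is therefore settled.

Steps 1–3 together prove (1). ∎

**Example.** Take $\mathbf c=(6,3,4)$, $k=7$, $t=1$, the cyclic order $(1\,2\,3)$, and the lattice point $x=(4,3,0)$. The arrows are $3\to2$ and $3\to1$, so $\lambda=(1,2,1)$. Only bead $2$ advances, and the lengths become $(4+\varepsilon_2,\,3-\varepsilon_2,\,0)$. The blocks are the strings $3,1$ and $2$. We obtain $\sigma=(1\,3)(2)$ with weights $4$ and $2$, whose total is $k-1$, as (1) requires for $m=1$.

For background on Ehrhart polynomials see [1]. Neither proof uses Ehrhart's theorem, since each shows directly that $L(t)$ is a polynomial.
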